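\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,array}
\usepackage[margin=2cm]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\F}{\mathbb F}
\newcommand{\bG}{\mathbf G}
\newcommand{\ep}{\varepsilon}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{center}{\large A solution of Wielandt's problem on the strong $\pi$-Sylow theorem}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\textbf{Abstract.} Let $W_\pi$ be the class of finite groups in every subgroup of which the maximal $\pi$-subgroups are conjugate. In 1979 Wielandt asked which simple groups lie in $W_\pi$. The answer was known for alternating groups, sporadic groups and groups of Lie rank one. We give an arithmetic criterion for all groups of Lie type and all sets of primes $\pi$. This completes the solution of the problem.

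\section{Introduction}

Throughout, $\pi$ is a set of primes and $\pi(G)$ is the set of primes dividing the order of a finite group $G$. Following P. Hall, we write $G\in E_\pi$ if $G$ has a Hall $\pi$-subgroup, and $G\in D_\pi$ if all maximal $\pi$-subgroups of $G$ are conjugate. The \emph{strong $\pi$-Sylow theorem} holds for $G$, written $G\in W_\pi$, if every subgroup of $G$ lies in $D_\pi$. We abbreviate $E_{\{r,s\}}$ to $E_{r,s}$, and similarly for the other two classes.

By Hall's theorem, solvable groups lie in $W_\pi$ for every $\pi$. Conversely, Z. Arad and M.B. Ward \cite{AW} proved that a group lying in all the classes $E_{r,s}$ is solvable. A.A. Buturlakin and A.P. Khramova \cite{BK} showed that Hall subgroups for all pairs of primes in $\pi$ force a solvable Hall $\pi$-subgroup, and N. Yang and A.A. Buturlakin \cite{YB} replaced pairs by proper subsets of any fixed size at least two. The class $D_\pi$ is also understood: membership depends only on the composition factors \cite{RV}, and D.O. Revin \cite{Rev} found an arithmetic criterion for simple groups.

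Membership in $W_\pi$ therefore depends only on the composition factors as well. At the Santa Cruz conference in 1979, H. Wielandt \cite{Wie} asked which simple groups lie in $W_\pi$; this is Problem 17.43(a) in \cite{Kou}. The sporadic groups were treated by N.Ch. Manzaeva \cite{Man}, the groups $PSL_2(q)$ by D.O. Revin and V.D. Shepelev \cite{RS}, and the other groups of Lie rank one by V.D. Shepelev \cite{She}. Here we solve the problem in general. The first step is a reduction to pairs of primes.

\begin{theo}\label{t:pairs}
A finite simple group $S$ with $\pi(S)\not\subseteq\pi$ lies in $W_\pi$ if and only if it lies in $W_{r,s}$ for all distinct $r,s\in\pi\cap\pi(S)$.
\end{theo}

So let $r<s$ be primes dividing $|S|$. We may assume that $S\in D_{r,s}$, a condition decided in \cite{Rev}. Then $S$ is neither alternating nor the Tits group. If $S$ is sporadic, then $S\in W_{r,s}$ unless $(S,r,s)$ is $(J_1,3,5)$ or $(J_4,5,7)$ \cite{Man}.

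Let $S$ be of Lie type over $\F_q$, where $q=p^f$ and $p$ is prime. The classical groups are $PSL_n^\ep(q)$ (unitary if $\ep=-$, and then $n\ge3$), $PSp_n(q)$ with $n\ge4$, and $P\Omega_n^\ep(q)$ with $n\ge7$ and $q$ odd if $n$ is odd. Let $\Delta(S)$ be the set of all $j$ for which the cyclotomic polynomial $\Phi_j(q)$ is a factor in the order formula of $S$. For example, $\Delta(PSL_n(q))=\{1,\dots,n\}$.

For a prime $u$ and an integer $a$, put $e(a,u)=1$ if $u\mid a$. Otherwise $e(a,u)$ is the order of $a$ modulo $u$, or modulo $4$ if $u=2$. The $\ell$-part of $a$ is denoted by $a_\ell$.

We attach the following numbers to the Suzuki and Ree groups:
\begin{align*}
{}^2B_2(q)&:\quad q-1,\quad q\pm\sqrt{2q}+1;\\
{}^2G_2(q)&:\quad q(q-1)/2,\quad q+1,\quad q\pm\sqrt{3q}+1;\\
{}^2F_4(q)&:\quad q\pm1,\quad q\pm\sqrt{2q}+1,\quad (q^2-q+1)/3,\quad q^2+q+1\pm(q+1)\sqrt{2q}.
\end{align*}
Such a group \emph{separates} $r$ and $s$ if $rs$ divides its order but divides none of the attached numbers. Our main result is as follows.

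\begin{theo}\label{t:main}
Let $S$ be a simple group of Lie type over $\F_q$, not a Suzuki or Ree group. Let $r<s$ be primes dividing $|S|$ such that $S\in D_{r,s}$. Then $S\in W_{r,s}$ if and only if one of the following holds.
\begin{itemize}
\item[(A)] $s\ge7$, the triple $(S,r,s)$ is not listed in Table~$1$ or Table~$2$, and
\begin{equation}\tag{$*$}
e(q,r)=e(q,s)=c,\qquad e(p,r)_\ell=e(p,s)_\ell\ \text{ for all primes $\ell$ with }c\ell\in\Delta(S).
\end{equation}
\item[(B)] $S=PSL_n^\ep(q)$, $3\le r\le n\le 2r-3$, $e(\ep q,r)=r-1$ and $e(\ep q,s)=r$.
\end{itemize}
\end{theo}

A triple is \emph{listed} in Table 1 if the conditions of some row hold and $n$ is at least the entry of that row in the column of $S$. A dash means that the row does not apply. We write $\leg as$ for the Legendre symbol and put $h=k/(k,f)$. In Table 2, $E$ stands for any of $E_6^\pm$, $E_7$, $E_8$, and ``all'' means $G_2$, ${}^3D_4$, $F_4$, $E$. In both tables, $T$ is a section of $S$ that fails $D_{r,s}$.

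\begin{center}\footnotesize
\textsc{Table 1.} Exceptions for classical groups\par\nopagebreak\smallskip
\renewcommand{\arraystretch}{1.3}\setlength{\tabcolsep}{3pt}
\begin{tabular}{|c|p{2.1cm}|p{5.3cm}|p{2.7cm}|p{2.9cm}|p{2.6cm}|}\hline
&$T$&Conditions&$PSL_n^\ep(q)$&$PSp_n(q)$&$P\Omega_n^\ep(q)$\\\hline
1&$\Alt_s$&$p\ne s$&$s-1$&$(2,q-1)(s-1)$&$s-1$ if $\ep=\leg qs$, otherwise $s$\\\hline
2&$\Alt_s$&$p=s$&$s-2$&$2s-4$&$s-2$\\\hline
3&$\Alt_7$, $J_2$ or $PSU_3(3)$&$s=7$&$4$ if $\leg{\ep q}7\ne-1$&$4$ if $p=7$, otherwise~$6$&--\\\hline
4&$PSL_2(s)$&$r\mid s+1$&$\frac{s-1}2$ if $\leg{\ep q}s=1$&$s-1$&--\\\hline
5&$PSL_2(s)$&$r\mid s+1$, $4\mid s-1$, $\leg qs=1$&--&$\frac{s-1}2$&$\frac{s+1}2$\\\hline
6&$PSL_2(2^m)$&$s=2^m+1$, $r\in\pi(T)$, $q$ odd, $s\mid q^2-1$&$s-2$&$2s-4$&$s-2$\\\hline
7&$J_1$&$p=11$, $r=7$, $s=19$&$7$&$14$&$7$\\\hline
8&$PSp_{2m}(t)$&$m\ge1$, $2s=t^m+1$, $4\mid t-1$, $r\in\pi(T)$, $t$ is a nonzero square in $\F_q$&--&$s-1$&--\\\hline
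9&$PSU_m(t)$&$s=\frac{t^m+1}{t+1}$, $p\nmid t$, $r$ divides $|T|/m$&--&$s-1$&--\\\hline
10&$\Omega^-_{2m}(2)$&$s=2^m+1$, $r\in\pi(T)$&--&$s-1$&--\\\hline
11&$G_2(4)$&$s=13$, $r\le7$&--&$12$&--\\\hline
12&${}^2B_2(2^k)$&$p=2$, $T$ separates $r$ and $s$&$4h$&$4h$&$4h+2$\\\hline
13&${}^2G_2(3^k)$&$p=3$, $T$ separates $r$ and $s$&$7h$&$14h$&$7h$\\\hline
\end{tabular}
\end{center}

\begin{center}\footnotesize
\textsc{Table 2.} Exceptions for exceptional groups\par\nopagebreak\smallskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|l|l|}\hline
$s$&$r$&Type of $S$ and conditions&$T$\\\hline
7&$2,3$&all&$PSU_3(3)$\\
7&$5$&$F_4$, $E$&$\Alt_7$\\
11&any&$F_4$, $E_6^\pm$ if $p=11$;\ \ $E_6^\ep$ if $11\mid q-\ep$;\ \ $E_7$, $E_8$&$\Alt_{11}$\\
13&$2,7$&all&$PSL_2(13)$\\
13&$3,5$&$F_4$, $E$&$PSL_2(25)$\\
13&$11$&$E_7$, $E_8$&$\Alt_{13}$\\
17&$2,3$&$F_4$, $E$&$PSL_2(17)$\\
17&any&$E_8$&$\Alt_{17}$\\
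19&$7$&all, if $p=11$&$J_1$\\
19&$2,5$&$E_6^\ep$ if $19\mid q-\ep$ and $5\mid q^2-1$&$PSL_2(19)$\\
19&$2,3,5,7$&$E_7$, $E_8$&$PSU_3(8)$; $PSL_2(19)$ if $r=5$\\
29&$2,3,5$&$E_7$ if $5\mid q^2-1$;\ \ $E_8$ if $29\mid q^2-1$&$PSL_2(29)$\\
31&$2,3,5,7$&$E_8$&$PSL_5(2)$; $PSL_3(5)$ if $r=5$\\
31&$11$&$E_8$ if $11\mid q^2-1$&$PSL_2(32)$\\
37&$2,19$&$E_7$, $E_8$&$PSL_2(37)$\\
41&$2,3,7$&$E_8$ if $7\mid q^2-1$&$PSL_2(41)$\\
61&$2,31$&$E_8$&$PSL_2(61)$\\\hline
\multicolumn{2}{|c|}{separated by $T$}&all, if $p=3$ and $k\mid f$&${}^2G_2(3^k)$\\
\multicolumn{2}{|c|}{separated by $T$}&$F_4$, $E$, if $p=2$ and $k\mid f$&${}^2F_4(2^k)$\\\hline
\end{tabular}
\end{center}

The remaining groups are covered by the next theorem. The types ${}^2B_2$ and ${}^2G_2$ were settled in \cite{She} and are included for completeness.

\begin{theo}\label{t:Ree}
Let $S$ be a simple Suzuki or Ree group over $\F_q$, and let $r<s$ be primes dividing $|S|$ such that $S\in D_{r,s}$. Then $S\in W_{r,s}$ if and only if no group of the same type over a subfield of $\F_q$ separates $r$ and $s$.
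\end{theo}

The property $D_\pi$ is governed by the orders of $q$ modulo the primes of $\pi$, whereas $W_\pi$ depends also on the orders of $p$. For instance, $PSL_2(13^2)$ has a cyclic Hall $\{3,7\}$-subgroup, but its subgroup $PSL_2(13)$ has no Hall $\{3,7\}$-subgroup. This effect of subfields already appears in \cite{RS}. For large primes and $p\ge5$ it is the only obstruction, as the following special case of Theorems \ref{t:pairs} and \ref{t:main} and \cite{Rev} illustrates.

\begin{cor}
Let $S=PSL_n(q)$ with $p\ge5$, and let $\pi\subseteq\pi(S)$ be a nonempty set of primes greater than $2n+1$. Then $S\in W_\pi$ if and only if $e(q,u)$ has the same value $c$ for all $u\in\pi$, and $e(p,u)_\ell$ is independent of $u\in\pi$ for every prime $\ell\le n/c$.
\end{cor}

The proofs use the classification of finite simple groups, together with known results on small representations and on subgroups of exceptional groups. Some of those results were obtained by computer. We do not need a list of the maximal subgroups of $E_8(q)$.

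\section{Preliminaries}

A \emph{section} is a quotient of a subgroup, and simple sections are understood to be nonabelian. A group is \emph{$v$-closed} if its Sylow $v$-subgroup is normal. The \emph{automizer} of an element $x$ is $N(\langle x\rangle)/C(x)$. Facts on individual simple groups are taken from \cite{Atlas}.

\begin{lemma}\label{l:ext}\cite[Theorem 7.7]{RV}
If $N\trianglelefteq G$, then $G\in D_\pi$ if and only if $N\in D_\pi$ and $G/N\in D_\pi$. Hence $G\in W_\pi$ if and only if all simple sections of $G$ lie in $D_\pi$.
\end{lemma}

\begin{lemma}\label{l:D}{\rm(\cite[Theorem 3]{Rev}, \cite[Lemmas 3--10]{GRV})}
Let $S$ be a nonabelian simple group.
\begin{itemize}
\item[(1)] If $S\in D_\pi$ and $\pi(S)\not\subseteq\pi$, then the Hall $\pi$-subgroups of $S$ are solvable.
\end{itemize}
Suppose that primes $r<s$ divide $|S|$, that $S\in D_{r,s}$, and that $H$ is a Hall $\{r,s\}$-subgroup. Then $s\ge5$, and either $S$ is sporadic and $H$ is $s$-closed, or $S$ is of Lie type over a field $\F_q$ of characteristic $p$ and the following hold.
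\begin{itemize}
\item[(2)] If $\{r,s\}=\{p,u\}$, then $u\mid q-1$, the Weyl group of $S$ has order prime to $pu$, and $H$ is $p$-closed with abelian Sylow $u$-subgroups.
\item[(3)] If $p\notin\{r,s\}$, then $H$ has a normal abelian Sylow $s$-subgroup.
\item[(4)] If $S$ is not a Suzuki or Ree group and $e(q,r)\ne e(q,s)$, then $2,p\notin\{r,s\}$. Moreover, either $S=PSL^\ep_n(q)$ with $e(\ep q,r)=r-1$, $e(\ep q,s)=r$ and $(q^{r-1}-1)_r=r$, or $S=P\Omega^-_{4a}(q)$ with $a$ odd and $\{e(q,r),e(q,s)\}=\{a,2a\}$.
\end{itemize}
\end{lemma}

The next lemma reduces our problem to the existence of Hall subgroups. The device of passing a normal Sylow subgroup down to sections is used in \cite{VMR}.

\begin{lemma}\label{l:closed}
{\rm(1)} Let $v\in\pi$ and let $T\in E_\pi\cap D_{\pi\setminus\{v\}}$ be a nonabelian simple group. If all proper subgroups of $T$ lie in $D_\pi$ and all $\pi$-subgroups of $T$ are $v$-closed, then $T\in D_\pi$.

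{\rm(2)} A simple group $S\in D_{r,s}$ lies in $W_{r,s}$ if and only if all its simple sections lie in $E_{r,s}$.
\end{lemma}

\begin{proof}
(1) We may assume that $v\in\pi(T)$. Let $H$ be a Hall $\pi$-subgroup and $K$ a maximal $\pi$-subgroup. If $v\notin\pi(K)$, then $K$ is conjugate to a subgroup of a $v$-complement of $H$, contrary to maximality. So $Q=O_v(K)\ne1$ and $N_T(Q)\in D_\pi$. Then $K$ is a Hall $\pi$-subgroup of $N_T(Q)$. Hence $Q$ is a Sylow subgroup of $N_T(Q)$, and therefore of $T$. After conjugation $H\le N_T(Q)$, so $H$ and $K$ are conjugate.

(2) Only sufficiency needs proof. By Lemma \ref{l:D}, there is $v\in\{r,s\}$ such that all $\{r,s\}$-subgroups of $S$ are $v$-closed. Every $\{r,s\}$-subgroup of a section is the image of an $\{r,s\}$-subgroup of $S$, so it is $v$-closed too. By Lemma \ref{l:ext}, a smallest simple section outside $D_{r,s}$ would contradict (1).
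\end{proof}

\begin{lemma}\label{l:Hall}
{\rm(1)} Let $R$ be a nonsolvable Suzuki or Ree group. If $R$ separates $r$ and $s$, then $R\notin D_{r,s}$. Otherwise $R\in E_{r,s}$.

{\rm(2)} Let $S\in D_{r,s}$ be a simple group of Lie type in characteristic $p$. Let $T$ be a simple section of Lie type over a field $\F_{q_0}$ of characteristic $p$, not a Suzuki or Ree group. If $e(q_0,r)=e(q_0,s)$, then $T\in E_{r,s}$.
\end{lemma}

\begin{proof}
We may assume that $r<s$ and that $rs$ divides $|R|$ and $|T|$.

(1) If $rs$ divides an attached number, then a Hall $\{r,s\}$-subgroup lies in a Borel subgroup or in the solvable normalizer of a maximal torus. Conversely, let $R\in D_{r,s}$. Neither $PSL_2(8)$ nor the Tits group lies in $D_{r,s}$ when $rs$ divides its order, so $R$ is simple. If $p\in\{r,s\}$, then Lemma \ref{l:D}(2) gives $p=3$ and $rs\mid q(q-1)/2$.

Otherwise the normalizer of a Sylow $s$-subgroup contains a Sylow $r$-subgroup. This normalizer is an extension of the torus corresponding to an attached number by a $\{2,3\}$-group. For ${}^2G_2$ it contains a Sylow $2$-subgroup only if $s\mid q+1$, and for ${}^2F_4$ it contains a Sylow $3$-subgroup only if $s\mid q+1$. So $rs$ divides an attached number.

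(2) Put $a=e(q_0,r)$, and let $u$ be the larger element of $\{r,s\}\setminus\{p\}$. By Lemma \ref{l:D}, a Sylow $u$-subgroup $P$ of $T$ is abelian. If $u\ge5$, then $P$ lies in a Sylow $\Phi_a$-torus \cite[Proposition 2.2]{Mal14}.

If $u=3$, then $p=s$ and $a=1$. The same conclusion holds unless $T=PSL_3(q_0)$, in which case $Q_8$ acts faithfully on $P$. But the Weyl group of $S$ has order prime to $3$, so it has order $2$ or is dihedral of order $8$. It controls fusion in the abelian Sylow $3$-subgroup of $S$ and does not involve $Q_8$. So the exception does not occur.

If $p\in\{r,s\}$, then $a=1$ and a Borel subgroup of $T$ contains a Hall $\{r,s\}$-subgroup of $T$. Otherwise the normalizer of the Sylow $\Phi_a$-torus contains a Sylow $r$-subgroup of $T$ \cite[Theorem 25.19]{MT}, and it normalizes $P$.
\end{proof}

The following lemma lets us control sections in the defining characteristic without knowing how they are embedded.

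\begin{lemma}\label{l:aut}
Let $S$ be a simple group of Lie type over $\F_q$, not a Suzuki or Ree group. Let $m>1$ be a power of an odd prime $u\ne p$. Suppose that an element $y$ of order $m$ in a section of $S$ is conjugate there to $y^a$, where the order of $a$ modulo $m$ is prime to $u$. Then $m$ divides $\mu(aq)$ for some product $\mu$ of distinct $\Phi_j$ with $j\in\Delta(S)$, whose degree is at most the rank of the algebraic group. In particular, $e(aq,u)\in\Delta(S)$.
\end{lemma}

\begin{proof}
Let the section be $K/L$, and let $P$ be a Sylow $u$-subgroup of the preimage of $\langle y\rangle$. By the Frattini argument, some $u'$-element $g\in N_K(P)$ maps $y$ to $y^a$. Choose an integer $b$ whose order modulo $|P|$ is prime to $u$ and with $ab\equiv1\pmod m$. The permutation $z\mapsto(z^g)^b$ of $P$ has order prime to $u$ and preserves the preimage of $y$. Descend along a $g$-invariant central series of $P$ through $P\cap L$. On an invariant coset of a central factor the permutation acts affinely, so it has a fixed point there. We obtain a fixed preimage of $y$. A suitable power of it is an element $z\in S$ of order $m$ with $z^g=z^a$.

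Let $S\le\bG^F$ with $\bG$ adjoint. Let $Y$ be the cocharacter lattice of a maximally split torus, so that $F$ acts on $Y$ as $q\phi$ with $\phi$ of finite order. Then $z$ is conjugate to an element of this torus, which we view as a vector $t\in Y/mY$ of order $m$. Both $at$ and $q\phi t$ lie in the orbit of $t$ under the Weyl group $\mathbf W$. So $wt=aq\,t$ for some $w\in\mathbf W\phi^{-1}$. The characteristic polynomial of $w$ divides the order polynomial of $\bG^F$, and we take $\mu$ to be the minimal polynomial of $w$.

It follows that $e(aq,u)u^i\in\Delta(S)$ for some $i\ge0$. The order formulas show that $ju\in\Delta(S)$ implies $j\in\Delta(S)$, except when $S={}^3D_4(q)$ and $u=3$. In that case $e(aq,u)\le2$.
\end{proof}

A \emph{Frattini cover} of a nonabelian simple group $T$ is a finite group $M$ with $M/\Phi(M)\cong T$. Such a group is perfect, and its nontrivial quotients are again Frattini covers of $T$. If $T$ is a section of a finite group, then a smallest subgroup mapping onto $T$ is a Frattini cover. A module is \emph{orthogonal} or \emph{symplectic} if it has an invariant nondegenerate quadratic or alternating form, respectively. The next lemma adapts the argument of W. Feit and J. Tits \cite{FT}.

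\begin{lemma}\label{l:FT}
Let $M$ be a Frattini cover of $T$, let $s\ge7$ be a prime dividing $|T|$, and let $U$ be a faithful irreducible $\overline\F_pM$-module of dimension $d$. Assume one of the following:
\begin{itemize}
\item[(a)] $d\le s-2$;
\item[(b)] $d=s-1$ and $U$ is orthogonal;
\item[(c)] $s-1\le d\le2s-4$, $p$ is odd and $U$ is symplectic.
\end{itemize}
Then either $M$ is quasisimple, or {\rm(c)} holds, $d=s-1=2^m$ and $T$ is a section of $\Omega^-_{2m}(2)$.
\end{lemma}

\begin{proof}
Every nontrivial transitive action of $M$ has degree at least $s$. Suppose that $M$ has a noncentral abelian normal subgroup. It has at least $s$ weight spaces on $U$, so (c) holds and these spaces are lines. The form pairs them off, and $M$ is transitive on the $d/2<s$ pairs, a contradiction. So all abelian normal subgroups are central.

Suppose that $\Phi(M)$ is not central, and let $E\le\Phi(M)$ be minimal among the noncentral normal subgroups of $M$. Then $E$ is a $u$-group of class two with cyclic center, $E/Z(E)$ is a symplectic space of order $u^{2m}$, and $u^m\mid d$. Since $M$ is perfect, the three subgroups lemma shows that it acts nontrivially on $E/Z(E)$. Thus $s$ divides $|Sp_{2m}(u)|$, and so $s\le u^m+1$. Hence (b) or (c) holds, and $d=u^m$.

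As $U$ is self-dual, $|Z(M)|\le2$. So $E$ is an extraspecial $2$-group, of plus type in (b) and of minus type in (c), and $T$ is a section of $\Omega^\pm_{2m}(2)$ accordingly. In (b), the prime $s=2^m+1$ does not divide $|\Omega_{2m}^+(2)|$. In (c), the inequality $s\ge2^{m-1}+2$ forces $s=2^m+1$.
\end{proof}

Given $p$, call $T$ \emph{generic} if it is a simple group of Lie type in characteristic $p$. The derived subgroups of $B_2(2)$, $G_2(2)$, ${}^2G_2(3)$ and ${}^2F_4(2)$ are not counted as groups of those types. Call $T$ \emph{special} if it occurs in the following list:
\[
\begin{array}{ll}
p=2:\ J_2,\ J_3,\ M_{22},\ M_{23},\ M_{24},\ Fi_{22};\qquad& p=5:\ \Alt_7,\ {}^2B_2(8),\ Ru;\\
p=3:\ PSL_3(4),\ M_{11},\ M_{12},\ J_3,\ Suz,\ Th;& p=11:\ J_1.
\end{array}
\]

\begin{lemma}\label{l:small}
In Lemma \ref{l:FT}, suppose that $M$ is quasisimple and $T$ is neither generic nor special.
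\begin{itemize}
\item[(1)] In case {\rm(a)}, one of the following holds: $T=PSL_2(s)$ and $d=(s\pm1)/2$; $T=\Alt_7$ and $d=4$; or $d=s-2$, $p$ is odd, $U$ is orthogonal, and $p=s$ or $T=PSL_2(s-1)$.
\item[(2)] In case {\rm(b)} with $p\ne s\ge11$, the eigenvalues of an element of order $s$ on $U$ are the $s-1$ nontrivial $s$th roots of unity.
\item[(3)] In case {\rm(c)} with $s\ge11$, either $T=PSL_2(s)$, or $d=s-1$ and one of the following holds: $T=G_2(4)$ and $s=13$; $T=PSU_m(t)$ and $s=(t^m+1)/(t+1)$; or $T=PSp_{2m}(t)$, $2s=t^m+1$, $4\mid t-1$ and the Brauer character of $U$ generates $\mathbb Q(\sqrt t)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $d\le250$ this is read from the tables of G. Hiss and G. Malle \cite{HM}. Let $250<d\le2s-4$. If $T$ is alternating, then $U$ is the fully deleted permutation module \cite{Jam,Wag}, and the assertions are clear. Otherwise the lower bounds of \cite{SZ} leave only $PSL_m(t)$, $PSU_m(t)$ with $m$ odd, and $PSp_{2m}(t)$ with $t$ odd. The modules for $PSL_2(t)$ are given in \cite[Table 2]{HM}. For the other groups, $U$ is a Weil module by \cite{GT,GMST}.

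The inequality $d\le 2s-4$ then forces $s=(t^m-1)/(t-1)$, $(t^m+1)/(t+1)$ or $(t^m+1)/2$, respectively. The Weil modules have dimension $s$ or $s-1$, except for an orthogonal module of dimension $s-2$ in the linear case with $p=s$. Those of dimension $s-1$ are reductions of characters with value $-1$ on elements of order $s$. For odd $p$ they are orthogonal in the linear case and symplectic in the unitary case. In the symplectic case they are self-dual only if $4\mid t-1$, and then they are symplectic with character field $\mathbb Q(\sqrt t)$.
\end{proof}

\begin{lemma}\label{l:exc}
Let $\bG$ be an adjoint algebraic group of type $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$ in characteristic $p$, with a Frobenius map $F$. Let $T$ be a simple section of $\bG^F$ of order divisible by a prime $s$, where $s\ge7$, $11$, $11$, $17$ or $19$, respectively.

{\rm(1)} Either $\bG^F$ has a quasisimple subgroup with quotient $T$, or $T$ is $PSL_2(7)$ for $G_2$, $PSL_3(3)$ for $F_4$ and $E_6$, or $PSL_3(5)$ or $PSL_5(2)$ for $E_8$.

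{\rm(2)} If $T$ is neither generic nor special, then the possibilities are as follows.
\begin{itemize}
\item For $G_2$: $PSL_2(t)$ with $t=7,8,13$, and $PSU_3(3)$.
\item For $F_4$ and $E_6$: groups in which $s=11$ and an element of order $11$ has automizer of order divisible by $5$; groups with $s=13$ and $11\notin\pi(T)$; $PSL_2(17)$; and, for $E_6$ only, $PSL_2(19)$.
\item For $E_7$: $PSL_2(t)$ with $t=17,19,29,37$, and $PSU_3(8)$.
\item For $E_8$: $PSL_2(t)$ with $t=19,29,31,32,37,41,61$, $PSU_3(8)$, $PSL_3(5)$, $PSL_5(2)$, $PSL_4(5)$ with $p=2$, and ${}^2B_2(32)$ with $p=5$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume that $T$ is not an exception in (1). We show by induction on $\dim\bG$ that $N=O_{p'}(\Phi(M))$ is central in every Frattini cover $M\le\bG$ of $T$. Suppose first that $M$ lies in no proper closed subgroup of positive dimension. By the theorem of Borovik and Liebeck--Seitz \cite{LS90}, $M$ is almost simple, or lies in an exotic local subgroup \cite{CLSS} or in $(\Alt_5\times\Alt_6).2^2$. The last two possibilities give only the exceptions, so $N=1$.

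Otherwise $M$ lies in a maximal closed subgroup $\mathbf X$ of positive dimension. By \cite{LS04}, $s$ does not divide $|\mathbf X/\mathbf X^\circ|$, so $M\le\mathbf X^\circ$. Each simple factor of $\mathbf X^\circ$ is either exceptional of smaller rank, or classical with natural module of dimension at most $3$, $9$, $10$, $12$ or $16$, respectively. For $E_6$, dimension $10$ occurs only in type $D_5$. We apply induction to the exceptional factors. For the classical ones we lift the image of $M$ to a Frattini cover and apply Lemma \ref{l:FT} to the composition factors of the natural module. It follows that $[N,M]$ maps trivially to each adjoint simple factor. Since $M$ is perfect, the $p'$-group $[N,M]$ lies in the unipotent radical of $\mathbf X^\circ$, and so it is trivial.

Now take $M\le\bG^F$ of least order mapping onto $T$. If $O_p(M)\ne1$, the Borel--Tits theorem puts $M$ in an $F$-stable parabolic subgroup with $O_p(M)$ in its unipotent radical. Projection to an $F$-stable Levi subgroup then gives a smaller choice of $M$. So $O_p(M)=1$ and $M$ is quasisimple. This proves (1). Part (2) now follows from the list of nongeneric quasisimple subgroups of exceptional groups in \cite{LS99}.
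\end{proof}

We use two facts about $\bG=E_8$. The Brauer traces of semisimple elements on the Lie algebra are $-8$, $24$ for order $2$, and $-4$, $5$, $14$, $77$ for order $3$. Also, let $x$ have prime order $v\ge7$, $v\ne p$, and be conjugate to $x^a$. Then $C_\bG(x)$ is a Levi subgroup with connected center $Z$, and
\begin{equation}\label{e:cent}
\dim Z\ge\deg\Phi_{e(a,v)}.
\end{equation}
Indeed, a conjugating element acts on the cocharacter lattice of $Z$ with finite order and has the eigenvalue $a$ modulo $v$.

\begin{lemma}\label{l:fields}
In each of the following statements, assume that $p\notin\pi(T)$.
\begin{itemize}
\item[(1)] If $19\mid q-\ep$, then $T=PSL_2(19)$ is a section of $E_6^\ep(q)$ if and only if $5\mid q^2-1$.
\item[(2)] If $29\mid q^2-1$, then $T=PSL_2(29)$ is a section of $E_7(q)$ if and only if $5\mid q^2-1$.
\item[(3)] $T=PSL_2(32)$ is a section of $E_8(q)$ if and only if $11\mid q^2-1$.
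\item[(4)] If $41\mid q^2-1$, then $T=PSL_2(41)$ is a section of $E_8(q)$ if and only if $7\mid q^2-1$.
\item[(5)] If $q$ is a square modulo $61$, then $T=PSL_2(61)$ is a section of $E_8(q)$.
\end{itemize}
\end{lemma}

\begin{proof}
In each case $T$ is involved in none of the simple factors met in the proof of Lemma \ref{l:exc}. So a quasisimple cover of $T$ in $\bG$ lies in no proper closed subgroup of positive dimension. In particular, it is simple and has finite centralizer. Statements (1) and (2) are now read from D.A. Craven's tables of maximal subgroups in \cite{Cr1} and \cite[Theorem 1.1]{Cr2}.

Let $\bG=E_8$. There is one conjugacy class of subgroups $PSL_2(32)$ \cite{GR1}, there are three of $PSL_2(41)$ \cite{GR2}, and there is one of $PSL_2(61)$ \cite{CGL}. This holds both over $\mathbb C$ and in characteristic $p\notin\pi(T)$, by Larsen's correspondence \cite[Appendix]{GR1}. Let $\chi$ be the character of $T$ on the Lie algebra; it has no trivial constituent.

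Suppose that $F$ stabilizes the class of $T$. After composing $F$ with an inner automorphism, we obtain $\sigma\in\operatorname{Aut}(T)$ such that $\sigma(x)$ is $\bG$-conjugate to $x^q$ for all $x\in T$. If $\sigma$ is inner, then $T$ embeds in $E_8(q)$ by the Lang--Steinberg theorem. In (4) and (5), $\sigma$ must be inner. Otherwise an element of order $41$ or $61$ would be conjugate to all its nontrivial powers, contrary to \eqref{e:cent}. This proves (5). Note also that $\chi(x^q)=\chi(x)$ for all $x$ if $T\le E_8(q)$.

(3) The nontrivial irreducible characters of $T$ have degrees $31$, $32$, $33$ and values $-1$, $0$, $1$ on an involution. So the trace of an involution is $-8$, and $\chi$ is a sum of eight characters of degree $31$. Such characters are parametrized by the nontrivial characters of a cyclic group of order $33$, up to inversion. Five of them have a parameter of order $11$; let $a$ be their total multiplicity in $\chi$. An element of order $3$ has trace $8-3a$, so $a\in\{1,4\}$. Thus the five multiplicities are not all equal. The five characters are permuted cyclically by every outer automorphism, and by $x\mapsto x^q$ unless $11\mid q^2-1$. Hence this condition is necessary, and when it holds $\sigma$ is inner.

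(4) By \eqref{e:cent}, an element $x$ of order $41$ is regular. A generator of its automizer in $T$ acts on the $8$-dimensional fixed space of $x$ with characteristic polynomial $\Phi_{20}$. By the character table of $T$, it follows that $\chi$ is a sum of four characters of degree $42$ and two of degree $40$. The latter are parametrized by nontrivial characters of a cyclic group of order $21$. The trace of an element of order $3$ is $-4$, $-1$ or $2$. It must be $-4$, so both parameters have order $7$. Therefore $\chi$ is irrational on elements of order $7$, and the condition $7\mid q^2-1$ is necessary.

Automorphisms of $T$ fix the three classes of elements of order $7$. Galois conjugation over $\mathbb C$ therefore shows that the three classes of subgroups are distinguished by the values of $\chi$ on these elements. If $7\mid q^2-1$, then $F$ stabilizes each class, and $T$ embeds in $E_8(q)$.
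\end{proof}

\section{Proofs of Theorems \ref{t:pairs} and \ref{t:Ree}}

\begin{proof}[Proof of Theorem \ref{t:pairs}]
If $S\in W_\pi$, then all $\pi$-subgroups of $S$ are solvable by Lemma \ref{l:D}(1). Hall's theorem then gives $S\in W_{r,s}$ for $r,s\in\pi$.

We prove the converse for every finite group $G$ and every $\pi\subseteq\pi(G)$, by induction on $|G|+|\pi|$. By Lemma \ref{l:ext}, we may assume that $G$ is nonabelian simple, that $|\pi|\ge3$, and that all proper subgroups lie in $D_\pi$. By the theorem of \cite{BK} quoted in the introduction, every subgroup of $G$ has a solvable Hall $\pi$-subgroup. So $G\in E_\pi$ and all its $\pi$-subgroups are solvable.

Put $v=p$ if $G$ is of Lie type in characteristic $p\in\pi$, and $v=\max\pi$ otherwise. By Lemma \ref{l:D}, every $\{u,v\}$-subgroup with $u\in\pi$ is $v$-closed. Using a Sylow system, we see that every $\pi$-subgroup is $v$-closed. By induction $G\in D_{\pi\setminus\{v\}}$, and Lemma \ref{l:closed}(1) applies.
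\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Ree}]
Necessity follows from Lemma \ref{l:Hall}(1). The solvable group ${}^2B_2(2)$ plays no role, since $r\ne2$ when $p=2$.

Conversely, let $T$ be a simple section with $rs$ dividing $|T|$. Choose the smallest subfield $\F_{q_0}$ such that $T$ is a section of the group $R$ of the same type over $\F_{q_0}$. Then $rs$ divides a number attached to $R$, so $q_0>p$ and $e(q_0,r)=e(q_0,s)$. By the lists of maximal subgroups (\cite{BHR}, and \cite{Mal91} as corrected in \cite{Cr1}), $T$ is one of
\[
R,\quad {}^2B_2(q_0),\quad PSL_2(q_0),\quad PSL_2(q_0^2),\quad PSU_3(q_0),\quad PSp_4(q_0),
\]
or $T=PSL_2(13)$ and $R={}^2F_4(8)$. In the last case $R$ separates any two primes of $\pi(T)$, which is excluded. In the other cases $T\in E_{r,s}$ by Lemma \ref{l:Hall}. Now apply Lemma \ref{l:closed}(2).
\end{proof}

\section{Proof of Theorem \ref{t:main}}

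Write $e_u=e(p,u)$, so that $e(p^k,u)=e_u/(e_u,k)$. Call a prime $\ell$ \emph{balanced} if $(e_r)_\ell=(e_s)_\ell$.

For a group $X$ of type ${}^2A_{m-1}$, ${}^2D_m$, ${}^2E_6$ or ${}^3D_4$, put $\delta(X)=2$, $2$, $2$ or $3$. Let $X^0$ be its standard section of type $C_{\lfloor m/2\rfloor}$, $B_{m-1}$, $F_4$ or $G_2$ over the same field. If $j\in\Delta(X)$ is prime to $\delta(X)$, then the order formulas show that $j$ and $j\delta(X)$ lie in $\Delta(X^0)$. For all other types, including the Suzuki and Ree groups, put $\delta(X)=1$.

\smallskip
\textbf{1. Unequal orders.} We show that if $e(q,r)\ne e(q,s)$, then $S\in W_{r,s}$ if and only if (B) holds. Apply Lemma \ref{l:D}(4). If $S=P\Omega^-_{4a}(q)$, then $rs$ divides $|S^0|$, and $S^0\notin D_{r,s}$ by the same lemma. So let $S=PSL_n^\ep(q)$; then $n\ge r$.

If $n\ge2r-2$, then the section $PSL^\ep_{2r-2}(q)$ has order divisible by $r^2$, while the normalizer of its Sylow $s$-subgroup does not. So $S\notin W_{r,s}$ by Lemma \ref{l:D}(3).

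If $n\le2r-3$, then $|S|_r=r$, the Sylow $s$-subgroups are cyclic, and every nontrivial $s$-element has automizer of order $r$. In a simple section of order divisible by $s$, the automizer of a generator of a Sylow $s$-subgroup is nontrivial by Burnside's transfer theorem. Hence it has order $r$, and the section lies in $E_{r,s}$. So $S\in W_{r,s}$ by Lemma \ref{l:closed}(2).

From now on $e(q,r)=e(q,s)=c$. Note that $c=1$ if $p\in\{r,s\}$, that $c\le2$ if $r=2$, and that $c$ divides $(r-1,s-1)$ if $r$ is odd. A prime $\ell\mid c$ is balanced, because $(e_r)_\ell=c_\ell f_\ell=(e_s)_\ell$.

\smallskip
\textbf{2. Necessity of $s\ge7$ and $(*)$.} Let $S\in W_{r,s}$. If $s=5$, then $c\le2$ and $q\equiv0,\pm1\pmod5$. The section $PSL_2(q)$ then contains $\Alt_5\notin E_{r,5}$. So $s\ge7$.

Suppose that $\ell$ is not balanced and $c\ell\in\Delta(S)$. Then $\ell\nmid c$. Replacing $S$ by $S^0$ if necessary, we may assume that $\ell\ne\delta(S)$. Let $\ell^i$ be the larger of $(e_r)_\ell$ and $(e_s)_\ell$; it divides $f$. Put $q_0=p^k$ with $k=\ell^{i-1}f/f_\ell$. Then $\{e(q_0,r),e(q_0,s)\}=\{c,c\ell\}$.

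The group $S_1$ of the same type as $S$ over $\F_{q_0}$ is a section of $S$, and $rs$ divides its order. It is simple, since $s\ge7$ and $G_2(2)\notin W_{r,7}$ for $r\le 3$. By Step 1, $S_1$ satisfies (B). But $\ell$ is odd if $S_1$ is unitary, so in either case $e(\ep q_0,s)/e(\ep q_0,r)=\ell^{\pm1}\ne r/(r-1)$. This is a contradiction.

From now on we assume that $s\ge7$ and $(*)$ holds. It remains to prove that $S\notin W_{r,s}$ if and only if $(S,r,s)$ is listed.

\smallskip
\textbf{3. Consequences of $(*)$.}

(i) \emph{The prime $2$ is balanced if $c\le2$. A prime $\ell$ is balanced if it divides the order of the automizer of an element of order $u\in\{r,s\}\setminus\{2,p\}$ in a section of $S$.} The first claim holds because $2\in\Delta(S)$. For the second, either $\ell\mid c$, or Lemma \ref{l:aut} with $a$ of order $\ell$ gives $c\ell\in\Delta(S)$.

(ii) \emph{If $T\notin E_{r,s}$ is a special section of $S$, then $(T,p,r,s)=(J_1,11,7,19)$.} The relevant values of $e_u$ are as follows.
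\[
\begin{array}{c|ccccccccccc}
u&2&3&5&7&11&13&17&19&23&29&31\\\hline
p=2&1&2&4&3&10&12&8&18&11&&\\
p=3&2&1&4&6&5&3&16&18&&&30\\
p=5&1&2&1&6&&4&&&&14&\\
p=11&2&2&1&3&1&&&3&&&
\end{array}
\]
Let $p\le5$. For $s=7,11,13,17,19,23,29,31$, the automizer in $T$ of an element of order $s$ has order divisible by $3,5,6,2,3,11,7,5$, respectively. The only exception is ${}^2B_2(8)$, where we use the divisor $2$ instead. In every case $e_r$ and $e_s$ differ at a prime dividing this number, contrary to (i). For $J_1$, elements of orders $7$ and $19$ have automizers of order $6$. So (i) leaves only the pairs $\{5,11\}$ and $\{7,19\}$, and $J_1\in E_{5,11}$.

(iii) \emph{We have $p\notin\pi(T)$ in each of the following cases:}
\begin{itemize}
\item $S$ is of type $E$, $T=PSL_2(19)$, $s=19$ and $r\in\{2,5\}$;
\item $S=E_7(q)$, $T=PSL_2(29)$, $s=29$, $r\le5$ and $c\le2$;
\item $S=E_8(q)$, $T=PSL_2(32)$ and $(r,s)=(11,31)$;
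\item $S=E_8(q)$, $T=PSL_2(s)$, $s\in\{41,61\}$ and $r\mid s+1$.
\end{itemize}
Indeed, $(*)$ shows that $2$ and $3$ are balanced in the first case, $2$ and $7$ in the second, and $2$, $3$, $5$ in the last two. Thus $e_r=e_s$. Direct calculation shows that this fails for all $p\in\pi(T)$, except possibly when $p=s$ and $r$ divides the order of the Weyl group. Lemma \ref{l:D}(2) excludes that possibility.

\smallskip
\textbf{4. Listed triples.} No group $T$ in the tables lies in $D_{r,s}$. This follows from Lemma \ref{l:Hall}(1) for the Suzuki and Ree groups, and from Lemma \ref{l:D}, applied to $T$, for the others. For example, in rows 8, 9 and 10 the normalizer of a Sylow $s$-subgroup has order $2ms$, $ms$ and $ms$, and it contains no Sylow $r$-subgroup. So it suffices to show that $T$ is a section of $S$.

For Table 1 we use restriction of scalars and the inclusions $O_m(q),Sp_m(q)\le GL^\pm_m(q)\le Sp_{2m}(q)$. For even $q$ we also use $O^\pm_m(q)\le Sp_m(q)\le O^\pm_{m+2}(q)$. We need one observation on orthogonal spaces:
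\begin{itemize}
\item[$(\dagger)$] if an isometry of an $(s-1)$-dimensional orthogonal space over $\F_q$ has all nontrivial $s$th roots of unity as eigenvalues, where $s\ne p$, then the space has type $\leg qs$.
\end{itemize}
Indeed, the space is hyperbolic if $e(q,s)$ is odd. Otherwise it is a sum of $(s-1)/e(q,s)$ spaces of minus type.

Rows 1 and 2 now come from the fully deleted permutation module. For row 3, a cover of $\Alt_7$ lies in $Sp_4(7)$, and in $SL_4^\ep(q)$ if $\leg{\ep q}7=1$. The group $Sp_6(q)$ always involves $PSU_3(3)$, which serves for $r\le3$. If $r=5$, then $c\le 2$, so $q\equiv0,\pm1\pmod5$ and $Sp_6(q)$ involves $J_2$ \cite{BHR}.

For rows 4 and 5 we may assume that $p\ne s$. The Weil modules of dimension $(s-1)/2$ put a cover of $PSL_2(s)$ in $SL^\ep_{(s-1)/2}(q)$ when $\leg{\ep q}s=1$. If $4\mid s-1$, they are symplectic, and are defined over $\F_q$ or $\F_{q^2}$ according as $\leg qs=1$ or $-1$. For odd $p$, the modules of dimension $(s+1)/2$ are then orthogonal over the same field. Row 6 comes from the orthogonal modules of dimension $2^m-1$; see \cite[Table 2]{HM} for these three rows.

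Rows 8 and 9 come from the symplectic Weil modules of dimension $s-1$; in the unitary case the character is rational. For row 7 use $J_1<G_2(11)$. For rows 10 and 11 with $p$ odd use $2_-^{1+2m}.\Omega^-_{2m}(2)<Sp_{2^m}(p)$ \cite[Proposition 4.6.9]{KL} and $2.G_2(4)<Sp_{12}(p)$ \cite{BHR}; for $p=2$ these rows are clear. Rows 12 and 13 come from ${}^2B_2(2^k)<Sp_4(q^h)$ and ${}^2G_2(3^k)<\Omega_7(q^h)$.

For Table 2, each of $G_2(q)$, ${}^3D_4(q)$, $F_4(q)$, $E_6^\pm(q)$, $E_7(q)$, $E_8(q)$ is a section of the next. The last four have sections of types $B_4$, $D_5^\pm$, $D_6$, $D_8$ over $\F_q$. Using the restrictions on $c$ from Step 1, the embeddings above give all the alternating groups in the table, $PSL_2(17)$, and $PSL_2(29)$ for $E_8$.

The group $G_2(q)$ contains $PSU_3(3)$, and it contains $J_1$ if $p=11$. It contains $PSL_2(13)$ if $q$ is a square modulo $13$ \cite{BHR}, which holds here since $c\mid6$. The group $F_4(p)$ involves $PSL_2(25)$ \cite{Cr1}; for $p=2$ use the Tits group. The group $E_7(q)$ involves $PSU_3(8)$, and it involves $PSL_2(37)$ if $q$ is a square modulo $37$ \cite{Cr2}, which holds here since $c\mid18$. The group $E_8(q)$ involves $PSL_5(2)$, and it involves $PSL_3(5)$ if $5\mid q^2-1$ \cite{CLSS}, which holds for $(r,s)=(5,31)$.

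The rows with Ree groups are clear. The remaining rows follow from (iii) and Lemma \ref{l:fields}. Here $c\le2$ for the listed pairs with $s=41$ and for $(5,19)$, and $c\mid30$ when $s=61$.

\smallskip
For the converse, suppose that $S\notin W_{r,s}$ and that $(S,r,s)$ is not listed. By Lemma \ref{l:closed}(2), $S$ has a simple section $T\notin E_{r,s}$. In particular, $rs$ divides $|T|$. If $T=PSL_2(s)$, then $r\mid s+1$, since otherwise a Borel subgroup contains a Hall $\{r,s\}$-subgroup.

\smallskip
\textbf{5. Generic sections.} Let $T$ be generic over $\F_{q_0}$, where $q_0=p^k$. We claim that $e(q_0,r)=e(q_0,s)$. If not, let $\ell$ be the least prime at which these numbers differ. Write $\{r,s\}=\{u,u'\}$ with $e(q_0,u)_\ell>e(q_0,u')_\ell$. Then $\ell$ is not balanced and $u\ne p$. If $\ell=2$, then $c>2$ by (i), and so $2,p\notin\{r,s\}$. In any case $u$ is odd.

Put $\delta=\delta(T)$. Every semisimple $x\in T$ is conjugate in $T$ to its $q_0^\delta$th power. Indeed, the corresponding elements are conjugate in the simply connected algebraic group, where semisimple centralizers are connected. By (i), $\ell\nmid e(q_0^\delta,u)$. Hence $\ell=\delta$ and $\ell\nmid e(q_0,u')$.

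If $\delta=2$, then $u'$ divides $|T^0|$. Semisimple elements of $T^0$ are real, so $2$ is balanced by (i). If $\delta=3$, then $e(q_0,u')\le2$, and the minimality of $\ell$ gives $e(q_0,u)\in\{3,6\}$. Then $T^0=G_2(q_0)$ has an element of order $u$ with automizer of order divisible by $3$, so $3$ is balanced. Both conclusions are false, and the claim follows.

By Lemma \ref{l:Hall}, $T$ is a Suzuki or Ree group that separates $r$ and $s$. For $p=2$ we can say more, since $r$ is odd. The primes $r$ and $s$ then divide the two different attached factors of $\Phi_4(q_0)$ or of $\Phi_{12}(q_0)$. We shall use the following identity, valid for odd powers $Q$ of $2$:
\begin{equation}\label{e:Aur}
Q^3\pm\sqrt{2Q^3}+1=\bigl(Q\mp\sqrt{2Q}+1\bigr)\bigl(Q^2+Q+1\pm(Q+1)\sqrt{2Q}\bigr).
\end{equation}

\smallskip
\textbf{6. Classical groups.} Let $V$ be the natural module, extended to $\overline\F_p$. Let $M$ be a Frattini cover of $T$ in the finite isometry group, and let $U$ be a nontrivial composition factor of $V$, of dimension $d$. The composition factors are permuted by the operation that replaces a Brauer character $\beta(x)$ by $\beta(x^{q})$, or by $\beta(x^{-q})$ in the unitary case. In the symplectic and orthogonal cases they are also permuted by duality. Call $U$ \emph{stable} if it is fixed by these operations. If $U$ is not stable, then $n\ge2d$. If $V$ is symplectic and $p$ is odd, then a self-dual factor of odd multiplicity is symplectic.

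Since rows 1--3 do not apply, one of the following holds:
\begin{itemize}
\item $n\le s-2$;
\item $S$ is orthogonal, $n=s-1$, $p\ne s\ge11$ and $\ep\ne\leg qs$;
\item $S$ is symplectic, $p$ is odd, $s\ge11$ and $s-1\le n\le2s-4$.
\end{itemize}
If $d\ge s-1$, then $n<2d$, so $U$ is stable and inherits the form of $V$. Thus Lemma \ref{l:FT} applies to the group induced by $M$ on $U$. Since row 10 does not apply, this group is quasisimple.

\emph{Suppose that $T$ is generic.} By Step 5 it is ${}^2B_2(2^k)$, ${}^2G_2(3^k)$ or ${}^2F_4(2^k)$. Put $b=4$, $7$ or $26$, respectively. By Steinberg's theorem, $U$ is self-dual and is a tensor product of $j\ge1$ basic modules of dimension at least $b$, with distinct twists modulo $k$. Raising to the $q$th power permutes the twists in cycles of length $h$. So $U$ has at least $h/j$ conjugates, and $n\ge b^jh/j\ge bh$.

For ${}^2B_2$, row 12 applies unless $S$ is orthogonal and $n=4h$. In that case the natural module is irreducible over $\F_q$, and $V$ is an orthogonal sum of $h$ nonisomorphic $4$-dimensional modules. This puts $T$ in $O_4(\overline\F_2)$, which is impossible. For ${}^2G_2$, the dimension $d$ is odd, so $U$ has even multiplicity when $S$ is symplectic. Hence row 13 applies. For ${}^2F_4$, the group ${}^2B_2(2^{3k})$ separates $r$ and $s$ by \eqref{e:Aur}. Row 12 applies to it, since $n\ge26h\ge12h+2$.

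\emph{Suppose that $T$ is special.} By (ii), $(T,p,r,s)=(J_1,11,7,19)$. The only nontrivial irreducible module of dimension below $14$ is orthogonal of dimension $7$ \cite{HM}. So row 7 applies.

\emph{In the remaining cases we use Lemma \ref{l:small}.} Its part (2) contradicts $(\dagger)$. Its part (3) leads to row 4, 8, 9 or 11; for row 8, stability of $U$ shows that $t$ is a square in $\F_q$. So part (1) holds, and there are three possibilities.

Let $T=PSL_2(s)$ and $d=(s\pm1)/2$. There are two modules of this dimension, and $x\mapsto x^a$ interchanges them exactly when $\leg as=-1$. If $U$ is stable, then row 4 or 5 applies. In the orthogonal case we use here that the module of dimension $(s-1)/2$ is not orthogonal, even for $p=2$ \cite[Table 2]{HM}. If $U$ is not stable, then $n\ge s-1$. So either $S$ is symplectic and row 4 applies, or $S$ is orthogonal and the two modules of dimension $(s-1)/2$ are the factors of $V$. The latter contradicts $(\dagger)$.

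Let $T=\Alt_7$ and $d=4$. Then $n\le5$ and $U$ is stable. If $p\ne7$, its Brauer character generates $\mathbb Q(\sqrt{-7})$. So row 3 applies in all cases.

Finally, let $d=s-2$ with $U$ orthogonal and $p$ odd. Then $n\ge s-2$, and $n\ge2s-4$ if $S$ is symplectic. If $p=s$, row 2 applies. Otherwise $T=PSL_2(s-1)$, and the upper bounds on $n$ force $U$ to be stable. Its Brauer character takes the value $-\zeta-\zeta^{-1}$ on an element of order $s$, where $\zeta$ is a primitive $s$th root of unity. So $s\mid q^2-1$ and row 6 applies.

Thus $S$ is not classical.

\smallskip
\textbf{7. Exceptional groups.} If $S={}^3D_4(q)$, then Step 5 and the list of maximal subgroups \cite{Kle} show that $T$ is a section of $G_2(q)$. We treat this case together with $G_2(q)$.

\emph{Suppose that $T$ is not generic.} By (ii) and the row for $J_1$, it is not special. Since the triple is not listed, $s$ satisfies the bound of Lemma \ref{l:exc}. Comparing Lemma \ref{l:exc}(2) with Table 2 leaves the following cases.
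\begin{itemize}
\item $S$ has type $F_4$ or $E_6^\ep$, and $s=11\ne p$. Here $c\le2$, and Lemma \ref{l:aut} gives $5c\in\Delta(S)$. So $S=E_6^\ep(q)$ and $11\mid q-\ep$.
\item $S=E_6^\ep(q)$, $T=PSL_2(19)$ and $r\in\{2,5\}$. Here $c\le2$, and $p\notin\pi(T)$ by (iii). Lemma \ref{l:aut} gives $9c\in\Delta(S)$, so $19\mid q-\ep$. By Lemma \ref{l:fields}, $5\mid q^2-1$.
\item $S$ has type $E_7$ or $E_8$, $T=PSL_2(29)$ and $r\le5$. Here $c\mid4$, and $p\ne29$ by Lemma \ref{l:D}(2). Lemma \ref{l:aut} gives $7c\in\Delta(S)$, so $c\le2$. For $E_7$, (iii) and Lemma \ref{l:fields} give $5\mid q^2-1$.
\item $S=E_8(q)$, and $T=PSL_2(32)$ with $r=11$, or $T=PSL_2(41)$. By (iii) and Lemma \ref{l:fields}, $11\mid q^2-1$ or $7\mid q^2-1$, respectively.
\item $S=E_8(q)$, and $(T,p,r,s)=(PSL_4(5),2,13,31)$ or $(T,p,s)=({}^2B_2(32),5,41)$. Elements of order $13$, respectively $41$, are real in $T$, so $2$ is balanced. But $(e_r,e_s)=(12,5)$ in the first case, while $e_s=20$ and $e_r$ is odd in the second.
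\end{itemize}
The last case is impossible, and in the others the triple is listed.

\emph{So $T$ is generic.} By Step 5 it is ${}^2B_2(2^k)$, ${}^2G_2(3^k)$ or ${}^2F_4(2^k)$, and it separates $r$ and $s$. Put $j=4$, $6$ or $12$, respectively. By Zsigmondy's theorem, there is a prime $v$ with $e(p,v)=jk$, and $T$ has an element $x$ of order $v$. This element is conjugate to $x^a$ for every power $a$ of $p^k$. The numbers $p^k$ and $q$ generate a cyclic group of order $jh$ modulo $v$, so we can choose $a$ with $e(aq,v)=jh$.

By Lemma \ref{l:aut}, $jh\in\Delta(E_8(q))$, and $jh\in\Delta(G_2(q))$ if $T$ is a section of $G_2(q)$. In the latter case $j=6$ and $h=1$. So if $h=1$, one of the last two rows of Table 2 applies; note that ${}^2F_4(2^k)$ separates $r$ and $s$ whenever ${}^2B_2(2^k)$ does. Since $h$ is odd, we are left with $j\in\{4,6\}$ and $h\in\{3,5\}$, and $S$ has type $F_4$ or $E$.

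Let $T={}^2B_2(2^k)$. If $h=3$, then $k/3$ divides $f$, and ${}^2F_4(2^{k/3})$ separates $r$ and $s$ by \eqref{e:Aur}. So the triple is listed. If $h=5$, then $T$ has an element of order $m=(2^{2k}+1)_5=25f_5$, conjugate to its $2^k$th power. The order of $2^k$ modulo $m$ is $4$. Choose a power $a$ of $2^k$ with $e(aq,5)=4$. Then $\Phi_4(aq)_5=m/5$ and $\Phi_{20}(aq)_5=5$, and no other $\Phi_i(aq)$ with $i\in\Delta(E_8(q))$ is divisible by $5$. So the polynomial $\mu$ of Lemma \ref{l:aut}, applied to $E_8(q)$, is divisible by $\Phi_4\Phi_{20}$. This product has degree $10>8$, a contradiction.

Let $T={}^2G_2(3^k)$. Then $v\ge19$ and $T$ has trivial Schur multiplier, so $T\le E_8(q)$ by Lemma \ref{l:exc}(1). The element $x$ is conjugate to $x^{aq}$ in $E_8$. By \eqref{e:cent}, its fixed space on the Lie algebra has dimension at most $14$ if $h=3$, and exactly $8$ if $h=5$.

The nontrivial composition factors of $T$ on the Lie algebra are tensor products of twists of the modules of dimensions $7$ and $27$. There are at most two tensor factors, since $7^3>248$. So the nontrivial factors fall into orbits of length $h$ under the $q$th power map, and their dimensions are $7$, $27$ or $49$. Let $\alpha$, $\beta$, $\gamma$ be the numbers of orbits of these three kinds; then $\gamma\le1$. On these modules $x$ has fixed spaces of dimension at least $1$, $3$, $1$. Hence
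\[
h(\alpha+3\beta+\gamma)\le z\quad\text{and}\quad 248-z\le h(6\alpha+24\beta+48\gamma),
\]
where $z$ is the dimension of the fixed space of $x$. For $h=3$ this gives $234\le216$. For $h=5$ it gives $\alpha=\beta=0$ and $\gamma=1$, so there are five factors of dimension $49$ and three trivial ones. An involution of $T$ then has trace $5+3=8$, which does not occur in $E_8$.

This contradiction completes the proof of Theorem \ref{t:main}.

\end{document}
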